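\documentclass[prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Gf}{\Gamma_{\rm flip}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\artanh}{\mathop{\rm artanh}}

\begin{document}

\title{Chirality flipping rate in electron-positron plasma beyond the small-mass regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the axial charge of a weakly coupled electron-positron plasma decays for any electron mass $m\ll T$. The known law $\Gf\propto\alpha m^2/T$ requires $m\ll eT$. For $m\gg eT$ the fastest chirality flipping processes, Compton scattering and annihilation, only transfer helicity from the fermions to the photons. Half of the axial charge survives them. This remnant is destroyed much more slowly, by electrons that diffuse to momenta of order $m$ and by soft bremsstrahlung. To leading logarithmic accuracy we find
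$\Gf=\alpha^2\ln(m/m_D)\,[0.61\,m+0.56\,\eta\,m_\gamma T/m]$,
where $m_D$ and $m_\gamma$ are the Debye and photon masses and $0.77<\eta\le1$. The rate is therefore not monotonic in the mass, and it has a minimum at $m\sim\sqrt e\,T$. A single formula connects this result with the small-mass regime.
\end{abstract}

\maketitle

\section{Introduction}

An imbalance between right- and left-handed electrons drives a current along the magnetic field. It can thereby amplify helical fields in the early Universe and in compact stars \cite{JS,BFR,Rog}. Whether it has time to do so depends on the rate $\Gf$ at which collisions destroy the imbalance \cite{GKR,SB}.

Above the electroweak crossover this rate is known at leading order \cite{BS}. Well below the crossover the flips are caused by the electron mass $m$. Boyarsky, Cheianov, Ruchayskiy, and Sobol (BCRS) showed that the rate is then of first order in $\alpha=e^2/4\pi$, and obtained $\Gf\approx1.17\,\alpha m^2/T$ \cite{BCRS,Letter}. They treat $m$ as small compared with the thermal mass $\sim eT$, which limits their result to $T\gtrsim10$~MeV.

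For larger masses only parts of the problem have been solved. Flip rates of individual tree-level processes were computed in Refs.~\cite{GKR,MT,KRR}. Leading-logarithm equations for the spin of a massive probe in a given medium were derived in Refs.~\cite{LY,YHH,Hongo}. Neither approach follows the helicity that the photons receive and later return to the electrons.

In this paper we remove the restriction $m\ll eT$. Our main result is the rate (\ref{main}), which holds for all $m\ll T$, and its explicit form (\ref{window}) for $eT\ll m\ll T$. In that range the slowest variable is the sum of the fermion and photon helicities, and the axial charge decays in two stages, Eq.~(\ref{time}). We work within weak-coupling kinetic theory. For $m\gtrsim eT$ the results are asymptotic expressions with leading logarithmic accuracy.

Section~\ref{sec2} defines the rate and describes the processes qualitatively. Section~\ref{sec3} formulates a minimum principle and solves it in each range of masses. Section~\ref{sec4} contains our conclusions, and the technical steps are collected in Appendices~\ref{appA}--\ref{appD}.

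\section{Statement of the problem and preliminary discussion}
\label{sec2}

We consider a neutral plasma of electrons, positrons, and photons without macroscopic fields, with $e\ll1$ and $m\ll T$. The asymptotic thermal masses and the Debye mass are
\begin{equation}
m_{\rm th}=eT/2,\qquad m_\gamma=eT/\sqrt6,\qquad m_D=eT/\sqrt3 .
\end{equation}
In an isotropic state all spin density matrices are diagonal in helicity, by symmetry under rotations about the momentum. Let $h=\pm1$ and $\lambda=\pm1$ be the signs of the fermion and photon helicities. The linear perturbations with the symmetry of the axial charge are
\begin{equation}
\delta f_h=h\,n_F(1-n_F)\frac{\phi(p)}{T},\qquad
\delta f_\lambda=\lambda\,n_B(1+n_B)\frac{\psi(k)}{T},
\end{equation}
with the same $\phi$ for electrons and positrons.

Let $q_5$ be the density of positive-helicity fermions minus that of negative-helicity ones. It equals the axial charge density up to relative corrections of order $m^2/T^2$ and, from the anomaly term, of order $\alpha$. Let $q_\gamma$ be the same difference for photons. For constant $\phi$ and $\psi$,
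\begin{equation}
q_5=\frac{T^2}{3}\,\phi,\qquad q_\gamma=\frac{T^2}{3}\,\psi .
\label{susc}
\end{equation}

The decay of $q_5$ need not be a single exponential. We therefore start from the state $\phi=\mu_5$, $\psi=0$, and define
\begin{equation}
\Gf^{-1}=\int_0^\infty dt\,\frac{q_5(t)}{q_5(0)} .
\label{def}
\end{equation}
This is the rate of BCRS whenever the decay is exponential. In general, a steady source $S$ that feeds this state maintains the density $q_5=S/\Gf$.

\textit{Exchange of a soft fermion.}---The Compton and annihilation amplitudes are singular when the exchanged fermion has a small momentum $Q$. Their chirality flipping part contributes a rate $\sim\alpha^2T\int dQ^2\,m^2/(Q^2-m^2)^2$. For $m\ll eT$ thermal effects cut off the integral, which gives the result of BCRS. For $m\gg eT$ it gives the mass-independent value $\sim\alpha^2T$, an instance of the effect found in Refs.~\cite{LN,DZ}.

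This value is not the decay rate of the axial charge. At each vertex a hard fermion turns into a photon of the same momentum, or the reverse. The vertex contains $\bm\sigma\cdot\bm\epsilon^*_\lambda$, which lowers the spin projection on that momentum by $\lambda$. It therefore vanishes unless $\lambda=h$. Each hard line keeps the sign of its helicity, whatever happens on the exchanged line. The flipping reactions are
\begin{equation}
e_+\gamma_-\to\gamma_+e_-,\qquad e_+\bar e_+\leftrightarrow\gamma_+\gamma_+,
\end{equation}
and their mirror and charge-conjugate images, with subscripts denoting helicity. All of them conserve
\begin{equation}
H=q_5+q_\gamma .
\end{equation}
Tree-level $2\leftrightarrow2$ reactions of massless QED conserve $q_5$ and $q_\gamma$ separately. Nearly collinear emission changes $H$, and for $m\lesssim eT$ it does so at the rate $\alpha^2T$. For $m\gg eT$ the mass suppresses this emission, and $H$ is lost mainly in two small regions of momentum space.

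\textit{Slow electrons.}---Coulomb collisions make the electron momentum diffuse, with a coefficient $\kappa\sim\alpha^2T^3L$, where
\begin{equation}
L=\ln(m/m_D).
\end{equation}
An electron that reaches $p\sim m$ forgets its helicity. As in Smoluchowski's theory of diffusion-limited reactions, an absorbing sphere of radius $m$ captures a flux $\sim\kappa m$. This gives a rate $\sim\alpha^2mL$.

\textit{Soft photons.}---The bremsstrahlung spectrum $dk/k$ is enhanced by the Bose factor $T/k$, so the softest photons dominate the loss of $q_\gamma$. A similar mechanism damps the chemical potential of the cosmic background radiation \cite{SZ}. Here the spectrum is cut off by the photon mass \cite{TM}, at
\begin{equation}
k_*=m_\gamma T/m .
\end{equation}
This gives a rate $\sim\alpha^2k_*L$, which decreases with $m$.

In both regions the loss of helicity is as fast as its resupply from the rest of the plasma. The functions $\phi$ and $\psi$ are not constant there, so a thermal average of flip probabilities does not give the rate. We have to solve the kinetic equation.

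\section{Chirality flipping rate from the variational principle}
\label{sec3}

We use the leading-order kinetic theory of Ref.~\cite{AMYkin}, keeping the mass and the helicity labels. It contains tree-level $2\leftrightarrow2$ reactions, with hard thermal loop (HTL) self-energies on soft exchanged lines, and nearly collinear $1\leftrightarrow2$ reactions with Landau-Pomeranchuk-Migdal (LPM) resummation.

For $X=(\phi,\psi)$ the linearized equation reads $\dot X=-\mathcal LX$. The operator $\mathcal L$ is symmetric with respect to
\begin{equation}
(X,X)=\frac{3}{T^3}\int\frac{d^3p}{(2\pi)^3}\left[4n_F(1-n_F)\phi^2+2n_B(1+n_B)\psi^2\right].
\end{equation}
By Eq.~(\ref{susc}), the vectors $X_5=(1,0)$ and $(0,1)$ are orthonormal. Detailed balance gives
\begin{equation}
\cR[X]\equiv(X,\mathcal LX)=\frac{3}{2T^3}\sum\int dR\,(\Delta X)^2 .
\label{R}
\end{equation}
The sum runs over all reactions and their inverses, and $dR$ is the equilibrium rate per unit volume. The quantity $\Delta X$ is the sum of $h\phi$ and $\lambda\psi$ over the incoming particles minus the same sum over the outgoing ones.

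Equation~(\ref{def}) states that $\Gf^{-1}=(X_5,\mathcal L^{-1}X_5)$. The Cauchy-Schwarz inequality $(X_5,X)^2\le(X_5,\mathcal L^{-1}X_5)\,\cR[X]$ is saturated by $X\propto\mathcal L^{-1}X_5$. Hence
\begin{equation}
\boxed{\Gf=\min\left\{\cR[X]\;:\;(X_5,X)=1\right\}.}
\label{var}
\end{equation}
This is the principle commonly used for transport coefficients \cite{AMYll}. Any trial function gives an upper bound. Discarding reactions gives a lower bound, because every term of Eq.~(\ref{R}) is non-negative.

\subsection{Collision terms}

\subsubsection{Coulomb scattering}

Write $p=m\sinh\vartheta$, $E=m\cosh\vartheta$, and $v=\tanh\vartheta$. In Appendix~\ref{appA} we show that, for $E\gg m_D$, soft photon exchange contributes
\begin{equation}
\cR_C=\frac{4\alpha^2}{\pi}\int_0^\infty dp\,p^2n_F(1-n_F)\ln\frac{E}{m_D}
\left[\ell\,\phi'^2+\frac{m^2}{E^2p^2}\left(\frac{2\vartheta}{v}-\ell\right)\phi^2\right],
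\qquad
\ell=\frac1{v^2}-\frac{1-v^2}{v^3}\,\vartheta .
\label{RC}
\end{equation}
The first term describes momentum diffusion and the second describes helicity flips.

\subsubsection{Fermion exchange}

Let $d=\phi-\psi$. By the selection rule of Sec.~\ref{sec2}, a hard line of momentum $p$ that emits a soft fermion of chirality $\sigma$ contributes $\sigma d(p)$ to $\Delta X$. A line of momentum $k$ that absorbs chirality $\sigma'$ contributes $-\sigma'd(k)$. The two cases $\sigma'=\pm\sigma$ give
\begin{equation}
\cR_c=\frac{3\pi}{32}\alpha^2T\ln\frac{T^2}{m^2+m_{\rm th}^2}\left\langle[d(p)-d(k)]^2\right\rangle,
\qquad
\cR_x=\frac{\Gamma_x}{4}\left\langle[d(p)+d(k)]^2\right\rangle .
\label{Rx}
\end{equation}
Both momenta are averaged with the normalized weight $p\,n_F(1+n_B)\,dp$. The first term is the usual logarithmic conversion term \cite{AMYll}.

The flip amplitude is proportional to $m/[(Q-\Sigma)^2-m^2]$, where $\Sigma$ is the retarded HTL self-energy. BCRS drop $m^2$ from this denominator. The vertices and $\Sigma$ do not depend on $m$ at leading order, so it suffices to restore this term in Eq.~(A.14) of Ref.~\cite{Letter}:
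\begin{equation}
\Gamma_x=\frac{3\alpha m^2}{8T}\int_0^1dy\int_0^\infty d\xi\,\frac{1-y^2}{|D+m^2/m_{\rm th}^2|^2}.
\label{Gx}
\end{equation}
Here $\xi=\mathbf Q^2/m_{\rm th}^2$, $y=Q^0/|\mathbf Q|$, and
\begin{equation}
D=-\frac{(Q-\Sigma)^2}{m_{\rm th}^2}=\frac{1-y^2}{\xi}(\xi+z_+)(\xi+z_-),
\qquad
z_\pm=\frac{1}{2(1\mp y)}\pm\frac14\left(\ln\frac{1+y}{1-y}-i\pi\right).
\end{equation}
For $m\ll eT$ this is the BCRS value $0.24\,\alpha m^2/T$. For $m\gg eT$ the integral is dominated by large $\xi$, where $D\simeq(1-y^2)\xi$. It then equals $m_{\rm th}^2/m^2$, and
\begin{equation}
\Gamma_x=\frac{3\pi}{8}\,\alpha^2T\qquad(eT\ll m\ll T).
\label{plateau}
\end{equation}

\subsubsection{Nearly collinear processes}

Let a fermion of longitudinal momentum $p$ emit a photon $k>0$, and let $p'=p-k$. Allowing all real $p$ includes positrons and annihilation. If $\mathbf l$ is the fermion momentum transverse to the photon, the energy mismatch is
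\begin{equation}
\delta E=\frac{k\,(l^2+M^2)}{2pp'},\qquad M^2=m^2+m_{\rm th}^2+m_\gamma^2\frac{pp'}{k^2}>0 .
\end{equation}
The squared vertex, summed over the final polarizations, is
\begin{equation}
\frac{2e^2}{pp'}\left[(p^2+p'^2)\,l^2+k^2m^2\right].
\end{equation}
The first term conserves the fermion helicity and has $(\Delta X)^2=\psi^2$ for constant $X$. The second is the flip $e_h\to e_{-h}\gamma_h$ and has $(\Delta X)^2=(2\phi-\psi)^2$.

Soft rescattering does not depend on spin. In the golden rule it replaces $2\pi\delta(\delta E)$ by $2\,{\rm Re}\,(i\delta E+\hat K)^{-1}$ for both vertices \cite{Zakharov,AMYph}, where \cite{AGZ}
\begin{equation}
\hat Kg(\mathbf l)=\int_{\mathbf q}\frac{e^2Tm_D^2}{q^2(q^2+m_D^2)}\,[g(\mathbf l)-g(\mathbf l+\mathbf q)],
\qquad \int_{\mathbf q}=\int\frac{d^2q}{(2\pi)^2}.
\end{equation}
For constant $X$ these processes therefore add $\Gamma_\gamma\psi^2+\Gamma_f(2\phi-\psi)^2$ to $\cR$, with
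\begin{align}
\Gamma_\gamma&=\frac{3\alpha}{\pi^2T^3}\int_0^\infty k\,dk\int_{-\infty}^\infty dp\;\mathcal N\,\frac{p^2+p'^2}{p^2p'^2}\;{\rm Re}\int_{\mathbf l}\mathbf l\cdot(i\delta E+\hat K)^{-1}\mathbf l,
\label{Gg}\\
\Gamma_f&=\frac{3\alpha}{\pi^2T^3}\int_0^\infty k\,dk\int_{-\infty}^\infty dp\;\mathcal N\,\frac{k^2m^2}{p^2p'^2}\;{\rm Re}\int_{\mathbf l}(i\delta E+\hat K)^{-1}1,
\label{Gfl}
\end{align}
and $\mathcal N=n_F(p)[1-n_F(p')][1+n_B(k)]$.

To check the normalization, take $m\ll eT$ and replace $\hat K$ by twice the electron damping rate. Then $4\Gamma_f$ becomes exactly the collinear double integral of Ref.~\cite{BCRS}. That replacement omits the gain term of $\hat K$. We keep the gain term, which is of the same order as the loss term and cancels its logarithm at small $q$.

For $m\gg eT$ we have $\delta E\gg\hat K$, and one may expand to first order in $\hat K$. The logarithm comes from $m_D\ll q\ll M$, where $\hat K\to-\frac14\hat q\,\nabla_{\mathbf l}^2$ with $\hat q=4\alpha Tm_\gamma^2L$. Using
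\begin{equation}
\int_{\mathbf l}\left|\nabla\frac{\mathbf l}{l^2+M^2}\right|^2=\frac{1}{3\pi M^2},
\qquad
\int_{\mathbf l}\left|\nabla\frac{1}{l^2+M^2}\right|^2=\frac{1}{6\pi M^4},
\end{equation}
we find
\begin{equation}
\Gamma_\gamma=\frac{\alpha\hat q}{\pi^3T^3}\int\frac{dk}{k}\int dp\;\mathcal N\,\frac{p^2+p'^2}{M^2},
\qquad
\Gamma_f=\frac{\alpha\hat q}{6\pi m^2}.
\end{equation}
The second result uses $M\simeq m$ and $\int dp\,\mathcal N=k\,n_B(1+n_B)$. The first integral is dominated by $k\sim k_*\ll T$ and $|p|\sim T$:
\begin{equation}
\Gamma_\gamma=\frac{8\alpha^2L}{\pi^3}\int_0^\infty dk\,F(k/k_*)=\frac{8\ln2}{\pi^2}\,\alpha^2Lk_*,
\qquad
F(z)=\int_0^\infty\frac{dx}{2\cosh^2(x/2)}\,\frac{x^2}{x^2+z^2}.
\label{GgBH}
\end{equation}
Thus $\Gamma_f\ll\Gamma_\gamma\ll\Gamma_x$ for $eT\ll m\ll T$.

\subsection{Calculation of the rate}

\subsubsection{Masses $m\lesssim eT$}

For hard momenta, $\cR_c$ and the diffusion term of $\cR_C$ are of order $\alpha^2T\ln(1/e)$. All other terms are at most of order $\alpha^2T$. The two large terms vanish only if $\phi$ and $\psi$ are constant. For constants the remaining helicity-conserving $2\leftrightarrow2$ terms vanish as well, and
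\begin{equation}
\cR=\Gamma_x(\phi-\psi)^2+\Gamma_f(2\phi-\psi)^2+\Gamma_\gamma\psi^2 .
\label{two}
\end{equation}
Setting $\phi=1$ and minimizing over $\psi$ gives an upper bound on $\Gf$ of order $\alpha^2T$ or smaller.

Because of this bound, the true minimizer tends to a constant on every fixed interval of $p/T$ as $\ln(1/e)\to\infty$. We discard the reactions outside such an interval and then let the interval grow. This gives the same value as a lower bound, so
\begin{equation}
\Gf=\frac{\Gamma_x\Gamma_f+\Gamma_\gamma(\Gamma_x+4\Gamma_f)}{\Gamma_x+\Gamma_f+\Gamma_\gamma}.
\label{cross}
\end{equation}

For $m\sim eT$ this is $\alpha^2T$ times a function of $m/(eT)$. For $m\ll eT$ the rate $\Gamma_\gamma\sim\alpha^2T$ dominates the denominator, the photons stay unpolarized, and $\Gf=\Gamma_x+4\Gamma_f\propto\alpha m^2/T$. We thus recover the scaling found by BCRS. Their $\ln\ln\alpha^{-1}$ term is absent once the gain term of $\hat K$ is kept.

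\subsubsection{Masses $m\gg eT$: slow electrons}

Now let $eT\ll m\ll T$ and put $\Lambda=\max(m,k_*)\ll T$. The trial function $\phi=\psi=1$ shows that $\Gf\lesssim\alpha^2L\Lambda$.

This bound fixes the minimizer at large momenta. For $m<p_1<p_2\lesssim T$, Eq.~(\ref{RC}) and the Cauchy-Schwarz inequality give
\begin{equation}
[\phi(p_2)-\phi(p_1)]^2\le\frac1{p_1}\int_{p_1}^{p_2}p^2\phi'^2\,dp\lesssim\frac{\Lambda}{p_1}.
\end{equation}
Together with the constraint in Eq.~(\ref{var}), this implies $\phi\to1$ for $p\gg\Lambda$. Equation~(\ref{Rx}) gives $\cR_c+\cR_x\ge\Gamma_x\langle d^2\rangle$, and hence $\int_\Lambda^Tdk\,(\phi-\psi)^2\lesssim L\Lambda$. So $\psi\to1$ in the mean for $k\gg L\Lambda$. These are the boundary conditions for the two soft regions.

For electrons with $p\sim m$, only Coulomb scattering carries a large logarithm (Appendix~\ref{appD}). In Eq.~(\ref{RC}) we may set $n_F(1-n_F)=1/4$ and $\ln(E/m_D)=L$. The minimum of this term is
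\begin{equation}
\Gamma_e=\frac{I}{\pi}\,\alpha^2mL,
\label{Ge}
\end{equation}
where
\begin{equation}
I=\min_{\phi(\infty)=1}\int_0^\infty d\vartheta\left[W\phi_\vartheta^2+\left(\frac{2\vartheta}{\sinh\vartheta}-\frac{W}{\sinh^2\vartheta}\right)\phi^2\right],
\qquad W=\cosh\vartheta-\frac{\vartheta}{\sinh\vartheta}.
\label{I}
\end{equation}
In Appendix~\ref{appB} we prove that
\begin{equation}
\frac{19}{10}<I\le\frac{139}{72},\qquad\text{so that}\qquad \frac I\pi=0.610\pm0.006 .
\label{Ibounds}
\end{equation}

\subsubsection{Masses $m\gg eT$: soft photons}

Photons matter only if $k_*\gtrsim m$. Put $a=1-\phi$ and $b=1-\psi$, both vanishing at large momenta. In Appendix~\ref{appC} we show that the logarithmic terms of $\cR$ at momenta $k\sim k_*$ are
\begin{equation}
\cR_\gamma=\frac{\alpha^2}{\pi}\int_0^\infty dk\left[L_1k^2a'^2+\frac32L_2(a-b)^2+\left(\frac34+\frac6{\pi^2}\right)L\,b^2+\frac{8}{\pi^2}L\,F\!\left(\frac{k}{k_*}\right)(1-b)^2\right],
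\label{Rg}
\end{equation}
with $L_1=\ln(T/m)$ and $L_2=\max[0,\ln(k_*/m)]$. In order, the four terms describe electron diffusion, conversion between soft electrons and soft photons, scattering of a soft photon into a much harder particle, and bremsstrahlung.

For $a=b=0$ we recover Eq.~(\ref{GgBH}). We define the depletion factor $\eta$ by $\min\cR_\gamma=\eta\,\Gamma_\gamma$. It obeys the bounds
\begin{equation}
\frac{1}{1+\beta/2}\le\eta\le1,
\qquad
\beta=\frac{8}{\pi^2}\left[\frac34+\frac6{\pi^2}+\frac{3L_1L_2}{2L(L_1+6L_2)}\right]^{-1}\le\frac{32}{3\pi^2+24},
\label{eta}
\end{equation}
also derived in Appendix~\ref{appC}. Therefore $\eta>0.77$ always. As $m$ decreases toward $eT$, the ratios $L_{1,2}/L$ grow and $\eta\to1$. At $k_*\sim m$, where $L_2$ is negligible, $0.77<\eta<0.90$.

\subsubsection{Total rate and time dependence}

The contributions $\Gamma_e$ and $\eta\Gamma_\gamma$ are comparable only for $k_*\sim m$. There the conversion term has no large logarithm, so the problems for $\phi$ and $\psi$ decouple and their minima add. For other masses one of the two contributions dominates. The minimizers of Eqs.~(\ref{I}) and (\ref{Rg}) provide a trial function, on which the omitted reactions are subleading (Appendix~\ref{appD}). The upper and lower bounds thus agree, and for $eT\ll m\ll T$
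\begin{equation}
\boxed{\Gf=\alpha^2\ln\frac{m}{m_D}\left[\frac{I}{\pi}\,m+\frac{8\ln2}{\pi^2}\,\eta\,\frac{m_\gamma T}{m}\right].}
\label{window}
\end{equation}

Equations~(\ref{cross}) and (\ref{window}) overlap, since both reduce to $\Gamma_\gamma$ when $m$ is somewhat larger than $eT$. They combine into one formula for all $m\ll T$:
\begin{equation}
\boxed{\Gf=\Gamma_e+\frac{\Gamma_x\Gamma_f+\eta\,\Gamma_\gamma(\Gamma_x+4\Gamma_f)}{\Gamma_x+\Gamma_f+\eta\,\Gamma_\gamma}.}
\label{main}
\end{equation}
Here $\Gamma_x$, $\Gamma_\gamma$, $\Gamma_f$, and $\Gamma_e$ are given by Eqs.~(\ref{Gx}), (\ref{Gg}), (\ref{Gfl}), and (\ref{Ge}). For $m\lesssim eT$ one sets $\Gamma_e=0$ and $\eta=1$.

The rate has a local maximum of order $\alpha^2T$ at $m\sim eT$. It has a minimum where the two terms of Eq.~(\ref{window}) are equal. The bounds on $I$ and $\eta$ give
\begin{equation}
m_{\rm min}=(0.83\text{--}0.92)\sqrt{m_\gamma T},\qquad
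\Gamma_{\rm min}=(1.02\text{--}1.12)\,\alpha^2L\sqrt{m_\gamma T}\;\propto\;e^{9/2}\,T\ln\frac1e .
\label{min}
\end{equation}

Finally, let $eT\ll m\ll T/L$, so that $\Gf\ll\Gamma_x$. The momentum dependence of $\phi$ and $\psi$ relaxes faster than $\Gamma_x$, by at least a logarithm. This holds in the bulk and in both soft regions.\footnote{Photons with $k\gg T$ relax more slowly. They carry an exponentially small part of the helicity and affect only the far tail of the decay.} The bulk values of $\phi$ and $\psi$ then evolve with the quadratic form
\begin{equation}
\Gamma_x(\phi-\psi)^2+\Gamma_e\phi^2+\eta\Gamma_\gamma\psi^2 .
\end{equation}
Its eigenvectors are approximately $(1,-1)$ and $(1,1)$, with eigenvalues $2\Gamma_x$ and $\Gf/2$. Using Eq.~(\ref{plateau}), we obtain
\begin{equation}
\boxed{q_{5,\gamma}(t)=\frac{q_5(0)}{2}\left[e^{-\Gf t/2}\pm e^{-3\pi\alpha^2Tt/4}\right].}
\label{time}
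\end{equation}
The surviving fraction is one half because the two susceptibilities in Eq.~(\ref{susc}) are equal.

\section{Conclusion}
\label{sec4}

We have extended the calculation of the chirality flipping rate from $m\ll eT$ to all $m\ll T$, Eq.~(\ref{main}). For $eT\ll m\ll T$ the result is numerically
\begin{equation}
\boxed{\Gf\simeq\alpha^2\ln\frac{m}{m_D}\left[0.61\,m+0.56\,\eta\,\frac{m_\gamma T}{m}\right],\qquad 0.77<\eta\le1 .}
\end{equation}
As the mass increases, the rate first grows as $m^2$, then falls as $1/m$, and finally grows as $m$, up to logarithms.

The decrease has a simple cause. Compton scattering and annihilation remove axial charge only if the photons can dispose of the helicity they receive. A larger mass suppresses the bremsstrahlung through which they do so. The radiation then becomes circularly polarized and returns helicity to the electrons. Chiral magnetohydrodynamics in this range therefore needs the photon helicity as an additional variable.

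At $T=1$~MeV our formula gives $\Gf\approx0.5\,\alpha^2T$. The BCRS law, continued below its stated range, would give $42\,\alpha^2T$. For the physical charge the logarithms are not large, so our value is only an order-of-magnitude estimate. We do not claim that the minimum (\ref{min}) is pronounced at $\alpha=1/137$. Settling this requires the constants under the logarithms and a numerical evaluation of the crossover integrals, which we have not carried out.

\appendix

\section{Coulomb scattering of a massive electron}
\label{appA}

A hard charge moving along the unit vector $\mathbf n$ carries the field
\begin{equation}
\mathbf E=\pm\frac{e}{2\pi}\frac{\bm\rho}{\rho^2}\,\delta(t-\mathbf n\cdot\mathbf x),\qquad \bm\rho\perp\mathbf n .
\end{equation}
For $1/E\ll\rho\ll1/m_D$ this field is unscreened, and the electron crosses it on a straight line. The electric impulse is
\begin{equation}
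\mathbf J=\int e\mathbf E\,dt=\pm\frac{e^2}{2\pi}\,\frac{\bm\rho}{\rho^2(1-\mathbf n\cdot\mathbf v)} .
\end{equation}
The density of scatterers, including Pauli blocking, is $4\int\frac{d^3p}{(2\pi)^3}\,n_F(1-n_F)=T^3/3$. Encounters therefore occur at the rate $\frac{T^3}{3}\frac{d\Omega_{\mathbf n}}{4\pi}(1-\mathbf n\cdot\mathbf v)\,d^2\rho$. The variance per unit time is
\begin{equation}
\langle J_iJ_j\rangle=\kappa\int\frac{d\Omega_{\mathbf n}}{4\pi}\,\frac{\delta_{ij}-n_in_j}{1-\mathbf n\cdot\mathbf v},
\qquad
\kappa=\frac{e^4T^3}{12\pi}\ln\frac{E}{m_D}.
\end{equation}
Its component along $\mathbf v$ is $\kappa\ell$, which agrees with the known longitudinal diffusion coefficient \cite{MoT}. Its trace is $2\kappa\vartheta/v$.

A collision changes $p$ by $J_\parallel$. Without a flip it gives $(\Delta X)^2=J_\parallel^2\phi'^2$. For gyromagnetic ratio two, the spin $\mathbf s$ obeys \cite{BMT}
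\begin{equation}
\frac{d}{dt}(\mathbf s\cdot\hat{\mathbf p})=\frac{m}{Ep}\,\mathbf s_\perp\cdot e\mathbf E,
\end{equation}
in which the magnetic field does not appear. The spin thus turns relative to the momentum by the angle $\theta=mJ_\perp/(Ep)$. The helicity flips with probability $\theta^2/4$, and then $(\Delta X)^2=4\phi^2$.

The cross term between the two colliding particles vanishes after the sum over their helicities. Equation~(\ref{R}) becomes
\begin{equation}
\cR_C=\frac{6}{T^3}\int\frac{d^3p}{(2\pi)^3}\,n_F(1-n_F)\left[\langle J_\parallel^2\rangle\,\phi'^2+\frac{m^2}{E^2p^2}\langle J_\perp^2\rangle\,\phi^2\right],
\end{equation}
which is Eq.~(\ref{RC}).

\section{Bounds on the constant $I$}
\label{appB}

With $\tau=\tanh(\vartheta/2)$, Eq.~(\ref{I}) becomes
\begin{equation}
I=\min_{\phi(1)=1}\int_0^1d\tau\left[P\phi_\tau^2+\left(\frac{4\artanh\tau}{\tau}-\frac{P}{\tau^2}\right)\phi^2\right],
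\qquad
P=\frac12\left[1+\tau^2-(1-\tau^2)^2\frac{\artanh\tau}{\tau}\right].
\end{equation}
Substitute $\phi=\tau\chi$ and integrate the term $\tau P(\chi^2)'$ by parts. Since $P(1)=1$,
\begin{equation}
I=1+\min_{\chi(1)=1}\mathcal J,\qquad
\mathcal J=\int_0^1d\tau\,(\tau^2P\chi'^2+U\chi^2),\qquad
U=2\tau(1+\tau^2)\artanh\tau-2\tau^2 .
\end{equation}

\textit{Upper bound.}---The identity $\int_0^1\tau^{2n-1}\artanh\tau\,d\tau=\frac1{2n}\sum_{j=1}^n\frac1{2j-1}$ gives
\begin{equation}
\int_0^1U\,d\tau=1,\qquad\int_0^1\tau^2U\,d\tau=\frac79,\qquad\int_0^1\tau^4U\,d\tau=\frac{29}{45},\qquad\int_0^1\tau^4P\,d\tau=\frac7{45}.
\end{equation}
For $\chi=1-c(1-\tau^2)$ we then have $\mathcal J=1-\frac49c+\frac{32}{45}c^2$. The choice $c=5/16$ gives $\mathcal J=67/72$, so $I\le139/72$.

\textit{Lower bound.}---Let $V(\tau)=\int_0^\tau U\,d\tau'$, so that $V(1)=1$. By the Cauchy-Schwarz inequality,
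\begin{equation}
1=\left[\int_0^1(V\chi'+U\chi)\,d\tau\right]^2\le(1+Y)\,\mathcal J,\qquad Y=\int_0^1\frac{V^2}{\tau^2P}\,d\tau .
\end{equation}
The power series of $V$ and $P$ are
\begin{equation}
V=\sum_{n\ge1}\frac{8n\,\tau^{2n+3}}{(4n^2-1)(2n+3)},\qquad
P=\frac43\tau^2-\sum_{n\ge2}\frac{4\,\tau^{2n}}{(4n^2-1)(2n-3)} .
\end{equation}
The terms in each sum have one sign, and $V(1)=P(1)=1$. Hence
\begin{equation}
V\le\frac{\tau^5(8+7\tau^2)}{15},\qquad P\ge\frac{\tau^2(4-\tau^2)}{3}\ge\frac{4\tau^2}{3+\tau^2}.
\end{equation}
It follows that
\begin{equation}
Y\le\frac1{900}\int_0^1\tau^6(8+7\tau^2)^2(3+\tau^2)\,d\tau=\frac1{900}\left(\frac{192}{7}+\frac{400}{9}+\frac{259}{11}+\frac{49}{13}\right)<\frac19 .
\end{equation}
Therefore $\min\mathcal J>9/10$, which completes the proof of Eq.~(\ref{Ibounds}).

\section{The soft-photon region}
\label{appC}

\subsection{Derivation of Eq.~(\ref{Rg})}

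The first term is Eq.~(\ref{RC}) at $m\ll p\ll T$, with $\ln(k_*/m_D)\simeq L_1$. The last term is Eq.~(\ref{GgBH}) with $\psi^2$ kept under the integral.

For the other two terms, consider a photon with $k\ll T$ that scatters on a hard fermion of momentum $p$. Since $s\sim k_*T\gg m^2$, the cross section is
\begin{equation}
\frac{d\sigma}{dx}=\frac{2\pi\alpha^2}{s}\left[\frac{1}{1-x}+1-x\right],\qquad |u|=(1-x)s .
\end{equation}
The flux factor is $s/(2pk)$, and $n_B(k)\simeq T/k$. Denoting the final momenta by $k'$ and $p'$, we have
\begin{equation}
dR=\frac{2\alpha^2T}{\pi^3}\,dk\;p\,dp\;dx\left[\frac1{1-x}+1-x\right]n_F(p)[1+n_B(k')][1-n_F(p')] .
\label{dR}
\end{equation}
This process and its inverse contribute $3T^{-3}dR\,(\Delta X)^2$ to $\cR$. Logarithms arise at both ends of the $x$ range.

\textit{Small $x$.}---For $k/p\ll x\ll1$ the final photon has $k'=xp\gg k$ and keeps its helicity. Thus $(\Delta X)^2=b(k)^2$ and $1+n_B(k')\simeq T/(xp)$. We use $\int dp\,n_F(1-n_F)=T/2$ and $\ln(T/k_*)\simeq L$. The contribution is $(6\alpha^2L/\pi^3)\int b^2\,dk$.

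\textit{$x$ close to one.}---Here the hard fermion becomes a hard photon, and the soft photon becomes a fermion with the same sign of helicity. We use $\int p\,dp\,n_F(1+n_B)=\pi^2T^2/8$ and $n_F(p')\simeq1/2$. Pair creation on a hard photon contributes equally, and the sum is
\begin{equation}
\frac{3\alpha^2}{4\pi}\int dk\int d\ln|u|\;[\psi(k)-\phi(p')]^2 .
\end{equation}
For $m^2\ll|u|\ll k^2$ we have $p'\simeq k$, which gives $\frac{3\alpha^2}{2\pi}L_2\int(a-b)^2dk$. For $k^2\ll|u|\ll kT$ we have $p'\sim|u|/k\gg k$ and $\phi(p')=1$, which gives $\frac{3\alpha^2}{4\pi}L\int b^2dk$. Adding these contributions yields Eq.~(\ref{Rg}).

\subsection{Bounds on $\eta$}

The choice $a=b=0$ gives $\eta\le1$. For the lower bound we use Hardy's inequality, $\int k^2a'^2dk\ge\frac14\int a^2dk$. The integrand of Eq.~(\ref{Rg}) can then be minimized at each $k$, first over $a$ and then over $b$. With $\beta$ from Eq.~(\ref{eta}), this gives
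\begin{equation}
\eta\ge\frac{1}{\int F\,dz}\int\frac{F\,dz}{1+\beta F}\ge\frac{1}{1+\beta w},
\qquad w=\frac{\int F^2dz}{\int F\,dz}.
\label{etalow}
\end{equation}
The second step is the Cauchy-Schwarz inequality.

Let an overbar denote the average with the probability density $1/[2\cosh^2(x/2)]$ on $x>0$, and let $x,x'$ be independent. Then $\overline{x}=2\ln2$, $\overline{x^2}=\pi^2/3$, and
\begin{equation}
\int_0^\infty F\,dz=\frac\pi2\,\overline{x},\qquad
\int_0^\infty F^2dz=\frac\pi2\,\overline{\left(\frac{xx'}{x+x'}\right)} .
\end{equation}
Since $xx'/(x+x')\le(x+x')/4$, we have $w\le1/2$. This proves Eq.~(\ref{eta}).

For $L_2=0$ the minimum has $a=0$, and the first inequality in Eq.~(\ref{etalow}) is an equality with $\beta=32/(3\pi^2+24)$. Because $F\le1$, this implies $\eta\le1-\beta w/(1+\beta)$. The Cauchy-Schwarz inequality also gives
\begin{equation}
\overline{\left(\frac{xx'}{x+x'}\right)}\ge\frac{\left(\overline{xx'}\right)^2}{\overline{xx'(x+x')}}=\frac{\overline{x}^{\,3}}{2\,\overline{x^2}} .
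\end{equation}
Hence $w\ge6\ln^22/\pi^2$ and $\eta<0.90$.

\section{Omitted processes}
\label{appD}

Omitted reactions cannot spoil the lower bounds. For the upper bounds we must estimate them on the trial functions. For $m\gg eT$ these functions can be set equal to one above $N$ times the scale of the relevant soft region. The relative cost is $O(1/N)$, and we let $N\to\infty$ after the logarithms have become large.

\textit{Hard $2\leftrightarrow2$ reactions.}---Apart from the exchange term already included, their helicity flips have probability of order $m^2/T^2$. They contribute $\alpha^2m^2/T$ times logarithms. The same estimate covers the fermion-antifermion annihilation channel with one slow electron.

\textit{Compton and pair reactions with a soft photon.}---By Eq.~(\ref{dR}), their weight is $\alpha^2dk$ per unit of $\ln|u|$ or $\ln x$. Near $x=1$ the probability of changing $H$ is at most of order $\min(1,m^2/|u|)$. For $k\gg m$ the selection rule of Sec.~\ref{sec2} also limits it to $m^2/k^2$. The total is of order
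\begin{equation}
\alpha^2\left[m+\int_m^\infty dk\,\frac{m^2}{k^2}\ln\frac km\right]\sim\alpha^2m,
\end{equation}
without a large logarithm. At small $x$ the probability is at most of order $\min[1,m^2/(kT)]$, which gives $\alpha^2m^2/T$ times logarithms. The conversion of an electron with $p\sim m$ into a soft photon has $|u|\sim m^2$, so it too has no large logarithm.

\textit{Nonlogarithmic terms in the soft regions.}---Coulomb scattering with momentum transfer $q\gtrsim E$ or $q\lesssim m_D$ contributes $O(\alpha^2\Lambda)$. So do the parts of Eq.~(\ref{dR}) outside its logarithmic ranges. These terms are smaller than Eq.~(\ref{window}) by one logarithm.

\textit{Collinear flips.}---For $m\gg eT$, $\Gamma_f/\Gamma_\gamma$ is of order $m_\gamma/m$. The anomalous magnetic moment adds a rate $\sim\alpha^2\hat q/m^2$, which is smaller than $\Gamma_f$ by a factor $\alpha$.

\textit{Collective modes and higher orders.}---Photon modes with $k\sim eT$ contribute $\alpha^2\int^{eT}dk\sim e^5T$. Soft emission during a hard collision contributes $\alpha^3T\int_{eT}dk\,T/k^2\sim e^5T$. Both estimates hold up to logarithms, and both are small compared with $\Gamma_{\rm min}$ in Eq.~(\ref{min}). For $m\ll eT$ they are further multiplied by $\psi^2\sim(m/eT)^4$. Fermionic collective modes exist only for $m\lesssim eT$, where they contribute $\alpha^{3/2}\ln\alpha^{-1}\,m^2/T$ \cite{BCRS}. Helicity-violating loop amplitudes enter only at order $\alpha^4T$.

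\begin{thebibliography}{99}
\bibitem{JS} M.~Joyce and M.~E.~Shaposhnikov, Phys. Rev. Lett. \textbf{79}, 1193 (1997).
\bibitem{BFR} A.~Boyarsky, J.~Fr\"ohlich, and O.~Ruchayskiy, Phys. Rev. Lett. \textbf{108}, 031301 (2012).
\bibitem{Rog} I.~Rogachevskii \textit{et al.}, Astrophys. J. \textbf{846}, 153 (2017).
\bibitem{GKR} D.~Grabowska, D.~B.~Kaplan, and S.~Reddy, Phys. Rev. D \textbf{91}, 085035 (2015).
\bibitem{SB} V.~A.~Skoutnev and A.~M.~Beloborodov, arXiv:2603.07715.
\bibitem{BS} D.~B\"odeker and D.~Schr\"oder, JCAP \textbf{05} (2019) 010.
\bibitem{BCRS} A.~Boyarsky, V.~Cheianov, O.~Ruchayskiy, and O.~Sobol, Phys. Rev. D \textbf{103}, 013003 (2021), arXiv:2008.00360.
\bibitem{Letter} A.~Boyarsky, V.~Cheianov, O.~Ruchayskiy, and O.~Sobol, Phys. Rev. Lett. \textbf{126}, 021801 (2021), with Supplemental Material, arXiv:2007.13691.
\bibitem{MT} C.~Manuel and J.~M.~Torres-Rincon, Phys. Rev. D \textbf{92}, 074018 (2015), Appendix C.
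\bibitem{KRR} J.~I.~Kapusta, E.~Rrapaj, and S.~Rudaz, arXiv:1907.10750.
\bibitem{LY} S.~Li and H.-U.~Yee, arXiv:1905.10463.
\bibitem{YHH} D.-L.~Yang, K.~Hattori, and Y.~Hidaka, arXiv:2002.02612.
\bibitem{Hongo} M.~Hongo, X.-G.~Huang, M.~Kaminski, M.~Stephanov, and H.-U.~Yee, arXiv:2201.12390.
\bibitem{LN} T.~D.~Lee and M.~Nauenberg, Phys. Rev. \textbf{133}, B1549 (1964).
\bibitem{DZ} A.~D.~Dolgov and V.~I.~Zakharov, Nucl. Phys. B \textbf{27}, 525 (1971).
\bibitem{SZ} R.~A.~Sunyaev and Ya.~B.~Zeldovich, Astrophys. Space Sci. \textbf{7}, 20 (1970).
\bibitem{TM} M.~L.~Ter-Mikaelian, \textit{High Energy Electromagnetic Processes in Condensed Media} (Wiley, New York, 1972).
\bibitem{AMYkin} P.~Arnold, G.~D.~Moore, and L.~G.~Yaffe, JHEP \textbf{01} (2003) 030.
\bibitem{AMYll} P.~Arnold, G.~D.~Moore, and L.~G.~Yaffe, JHEP \textbf{11} (2000) 001.
\bibitem{Zakharov} B.~G.~Zakharov, JETP Lett. \textbf{63}, 952 (1996); Phys. Atom. Nucl. \textbf{61}, 838 (1998).
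\bibitem{AMYph} P.~Arnold, G.~D.~Moore, and L.~G.~Yaffe, JHEP \textbf{11} (2001) 057.
\bibitem{AGZ} P.~Aurenche, F.~Gelis, and H.~Zaraket, JHEP \textbf{05} (2002) 043.
\bibitem{MoT} G.~D.~Moore and D.~Teaney, Phys. Rev. C \textbf{71}, 064904 (2005).
\bibitem{BMT} V.~Bargmann, L.~Michel, and V.~L.~Telegdi, Phys. Rev. Lett. \textbf{2}, 435 (1959).
\end{thebibliography}

\end{document}
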